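# RADIAL SYMMETRY OF CAVITATING MINIMIZERS IN THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do Ball's radial cavitating solutions minimize the elastic energy among all deformations? We show that in three dimensions the answer depends on the material. For every isotropic material, global minimality forces an explicit discriminant to be nonnegative along the solution. This condition fails for some polyconvex energies of superquadratic growth, and these materials cavitate below Ball's critical load. For energies which depend on the sum and the product of the principal stretches, the condition is convexity in these two variables along the solution. We prove that for convex energies of this type the radial solution is a global minimizer, whatever the number and position of the competing cavities. The proof rests on a sharp spatial version of Šverák's quasiconvex function.

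## 1. Introduction

A homogeneous isotropic hyperelastic material is described by a stored-energy function $W(F)=W(v_1,v_2,v_3)$. Here $F$ is a $3\times3$ matrix with positive determinant and $v_1,v_2,v_3$ are its singular values. Throughout, $W$ is symmetric, of class $C^3$ on $(0,\infty)^3$, bounded below, and satisfies $W_{33}>0$. Subscripts denote partial derivatives, $|F|$ is the Hilbert–Schmidt norm, and
$$i_1=v_1+v_2+v_3,\qquad i_2=v_1v_2+v_1v_3+v_2v_3,\qquad i_3=v_1v_2v_3 .$$
Given a bounded open set $\Omega\subset\mathbb R^3$ and a stretch $\lambda>0$, we minimize the mean energy
$$\mathbb E[u]=\frac1{|\Omega|}\int_\Omega W(Du)\,dx$$
in the class
$$\mathcal A_\lambda(\Omega)=\Big\{u\in\lambda x+\mathscr W^{1,2}_0(\Omega,\mathbb R^3):\ \det Du>0\ \text{a.e.},\ \int_\Omega\det Du\le\lambda^3|\Omega|\Big\}.$$
The last condition holds whenever $u$ is one-to-one almost everywhere with values in $\lambda\Omega$. No restriction is placed on the cavities.

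Let $\mathbb B$ be the unit ball, and let $\mathcal R_\lambda\subset\mathcal A_\lambda(\mathbb B)$ consist of the radial maps $r(|x|)x/|x|$ with $r\ge0$. We ask whether
$$\inf_{\mathcal A_\lambda(\mathbb B)}\mathbb E=\inf_{\mathcal R_\lambda}\mathbb E. \tag{1.1}$$

The radial problem was solved by Ball [4]. A *cavitating solution with stretch $\lambda$* is a radial map $u_\lambda$ with $r\in C^2(0,1]$, $r'>0$, $r(0+)>0$ and $r(1)=\lambda$, such that
$$\frac{d}{ds}\big(s^2W_3\big)=2sW_1,\qquad \lim_{s\to0}\frac{s^2}{r^2}\,W_3=0 . \tag{1.2}$$
The derivatives of $W$ are taken at $(r/s,r/s,r')$. The second condition says that the cavity is free of traction.

The stretch $t=r/s$ runs monotonically through $[\lambda,\infty)$. We may therefore write $r'=w(t)$, and then $w(t)<t$; see Section 2.

Such solutions exist for what we shall call *model energies*,
$$W=V(v_1,v_2,v_3)+h(i_3),\qquad W_3(1,1,1)=0 .$$
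Here $h\in C^3(0,\infty)$ satisfies $h''>0$, $h(0+)=\infty$ and $h'(\infty)=\infty$. The function $V\ge0$ is bounded on bounded sets and $V_{33}\ge0$. Moreover, for some $p<3$,
$$0\le V_3\le Ct^{p-1},\qquad 0\le tV_1-wV_3\le Ct^{p-1}(t-w) \tag{1.3}$$
at all points $(t,t,w)$ with $t\ge1$ and $0<w\le t$. For example, $V$ may be any nonnegative combination of $|F|^p$ and $i_1^p$ with $1\le p<3$, of $i_2$, and of $|\operatorname{cof}F|$.

The following is essentially known [4, 17, 21]. We include a proof because we need some of its details.

**Proposition 1.1** (The radial case). *For a model energy there are $\lambda_c\ge1$ and $w\in C^2[\lambda_c,\infty)$ with the following properties. If $\lambda\le\lambda_c$, the map $\lambda x$ minimizes $\mathbb E$ in $\mathcal R_\lambda$. If $\lambda>\lambda_c$, the equation $r'=w(r/s)$ with $r(1)=\lambda$ defines a cavitating solution, and this solution minimizes $\mathbb E$ in $\mathcal R_\lambda$.*

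Question (1.1) is recorded as open in [18]. Sivaloganathan and Spector proved radial symmetry for incompressible materials when a single cavity is placed at the centre [19], and for classes of materials occupying a shell [20]. Koski and Onninen [14], whose paper is our starting point, proved it for the $p$-harmonic energy between planar annuli with fixed outer boundary. In all these results the position of the hole is prescribed. For unrestricted cavities, lower bounds on the critical stretch are given in [15, 7, 6].

In the other direction, James and Spector [12] showed that for certain materials the radial solution is unstable to filamentary voids. Such voids open along a line and are not available in $\mathscr W^{1,2}$.

### 1.1. Global minimality

Consider the energies
$$W(F)=\Phi(i_1,i_3)+c\,i_2,\qquad \Phi=\Phi(\sigma,d)\in C^3((0,\infty)^2),\quad \Phi_\sigma\ge0,\quad c\ge0. \tag{1.4}$$
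The invariants $i_1$ and $i_2$ are the trace norms of $F$ and $\operatorname{cof}F$, so $W$ is polyconvex when $\Phi$ is convex. The harmonic and the generalized Varga materials of [8] have this form, subject to the sign conditions.

**Theorem 1.2.** *Let $W$ be given by (1.4) with $\Phi$ convex, and let $u_\lambda$ be a cavitating solution. Then for every bounded open set $\Omega$,*
$$\mathbb E[u]\ge\mathbb E[u_\lambda]\qquad\text{for all }u\in\mathcal A_\lambda(\Omega). \tag{1.5}$$

The bound is attained in every $\Omega$, by filling it with rescaled copies of $u_\lambda$ as in [5].

**Corollary 1.3.** *Let $W=f(i_1)+c\,i_2+h(i_3)$ be a model energy, with $f$ convex and nondecreasing and $c\ge0$. Then (1.1) holds for every $\lambda>0$. In particular, it holds for*
$$W=(v_1+v_2+v_3)^p+h(v_1v_2v_3),\qquad 1\le p<3 .$$

Thus for these materials $\lambda_c$ is the true threshold for cavitation. When $c=0$, both results remain valid with $\mathscr W^{1,1}$ in place of $\mathscr W^{1,2}$.

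### 1.2. Loss of symmetry

For any isotropic material and any cavitating solution, define
$$\Delta(t)=W_{11}W_{33}-\Big(W_{13}+\frac{W_1-W_3}{t-w(t)}\Big)^2\qquad\text{at }(t,t,w(t)). \tag{1.6}$$
Rank-one convexity bounds the expression in parentheses from below by $-\sqrt{W_{11}W_{33}}$; see [13]. Global minimality turns out to require the opposite bound as well.

Call a deformation *elementary* if it belongs to $\mathscr W^{1,q}$ for all $q<3$, and is one-to-one and locally bi-Lipschitz outside a finite set. The elementary deformations constructed below open finitely many round cavities, as allowed in the theory of Müller and Spector [16].

**Theorem 1.4.** *Let $W$ be any stored-energy function as above and let $u_\lambda$ be a cavitating solution. If $\Delta(t)<0$ for some $t\ge\lambda$, then some elementary $u\in\mathcal A_\lambda(\mathbb B)$ has $\mathbb E[u]<\mathbb E[u_\lambda]$.*

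*If $W$ is a model energy and $\Delta(t)<0$ for some $t>\lambda_c$, then there is $\delta>0$ such that (1.1) fails for all $\lambda\in(\lambda_c-\delta,t]$.*

**Corollary 1.5.** *The equality (1.1) fails for all $\lambda$ in a neighbourhood of $\lambda_c$ for each of the following polyconvex model energies.*

1. *$W=|F|^p+h(\det F)$, with $1\le p<5/4$.*
2. *$W=\varepsilon|F|^q+|\operatorname{cof}F|+h(\det F)$, with $2<q<3$ and $\varepsilon>0$ small. Here $h$ is fixed up to the linear term which keeps $W_3(1,1,1)=0$.*
3. *$W=f(i_1)+\varepsilon|\operatorname{cof}F|+h(\det F)$, with any $\varepsilon>0$, where $f$ is convex and nondecreasing and $f''$ has arbitrarily large zeros.*

*In the third case (1.1) also fails for every $\lambda>\lambda_c$.*

The third example shows that Corollary 1.3 can be destroyed by an arbitrarily small polyconvex perturbation.

For the energies (1.4), the sign of $\Delta$ is that of $\det D^2\Phi$, and the necessary condition meets the sufficient one. The one additional assumption below concerns only strains which the solution does not visit.

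**Theorem 1.6** (The criterion). *Let $W$ be given by (1.4), with $\Phi$ not necessarily convex, and let $u_\lambda$ be a cavitating solution. Assume that at all points $(2a+b,a^2b)$ with $0<b\le a<\lambda$, the function $\Phi$ lies above its tangent plane at $(2\lambda+w(\lambda),\lambda^2w(\lambda))$. Then the following are equivalent.*

1. *$u_\lambda$ minimizes $\mathbb E$ among the elementary deformations in $\mathcal A_\lambda(\mathbb B)$.*
2. *$\Delta(t)\ge0$ for all $t\ge\lambda$.*
3. *The inequality (1.5) holds for every $\Omega$.*

### 1.3. A Jacobian inequality

As stressed in [14], the main difficulty is that the Jacobian is not a null Lagrangian once cavities may open. We replace it by quasiconvex functions of linear growth.

For an arbitrary $3\times3$ matrix $F$, let $\|F\|_*$ be the sum of its singular values and $\|F\|_{\rm op}$ the largest one. Put
$$K=\{G:\ \|G\|_{\rm op}\le2,\ \ |G|^2+\det G\le4\},$$
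$$L(F)=\begin{cases}\max\{\det F,\ \|F\|_*-2\},&F\in K,\\ \|F\|_*-2,&F\notin K.\end{cases}$$

**Theorem 1.7.** *The function $L$ is quasiconvex. That is, for every matrix $A$ and every $\varphi\in\mathscr W^{1,1}_0(\Omega,\mathbb R^3)$,*
$$\int_\Omega L(A+D\varphi)\,dx\ge|\Omega|\,L(A).$$

The planar counterpart of $L$ is the function of Burkholder and Šverák. Its quasiconvexity was recently proved by Agazzi et al. [1], using a projection onto functions with constrained gradient. Huang, Bian and Li [11] extended the projection to vector-valued maps with gradient in a Euclidean ball, and proved the Burkholder inequality for the operator norm in all dimensions.

We borrow the projection from these two papers, and the combination $G+\operatorname{cof}G$ from [11]. The new ingredient is the set $K$, which is bounded by Cayley's cubic surface. With this choice the estimate holds exactly with the trace norm. The distinction matters here: the operator norm has a corner at the gradients of $u_\lambda$, whereas the trace norm is smooth there.

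### 1.4. What is not proved

We do not show that $\Delta\ge0$ is sufficient for energies with a general dependence on $i_2$. In particular, the positive results above do not cover $|F|^p+h(\det F)$ with the Hilbert–Schmidt norm.

## 2. The radial case

The quotient
$$m(t,w)=\frac{W_1(t,t,w)-W_3(t,t,w)}{t-w}$$
extends to a $C^1$ function across the diagonal $w=t$, where it equals $W_{33}-W_{13}$.

Let $u_\lambda$ be a cavitating solution. If $r'=r/s$ at some point, then uniqueness for the equation in (1.2) makes $r$ linear, which is impossible. Since $s(r/s)'=r'-r/s$ and $r/s\to\infty$ as $s\to0$, we have $r'<r/s$ everywhere. This justifies the use of the variable $t=r/s$.

Put $P(t)=W_3(t,t,w(t))$. Then (1.2) reads
$$P'=-2m,\qquad \lim_{t\to\infty}P(t)/t^2=0. \tag{2.1}$$
The differential equation is equivalent to
$$w'=-2\,\frac{W_{13}+m}{W_{33}}. \tag{2.2}$$
In particular, $w$ and $P$ are of class $C^2$.

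Define
$$e(t)=W(t,t,w(t))+(t-w(t))P(t).$$
From (2.1) we get $e'=3P$. Hence $e(t)=o(t^3)$ as $t\to\infty$, and
$$\frac d{ds}\big[s^3e(r/s)\big]=3s^2\,W(r/s,r/s,r').$$
It follows that
$$\mathbb E[u_\lambda]=e(\lambda). \tag{2.3}$$
For $t\ge\lambda$, the restriction of $u_\lambda$ to the ball where $r/s>t$ is a rescaled cavitating solution with stretch $t$. Its mean energy is $e(t)$, and the radius of this ball is
$$s(t)=\exp\Big(-\int_\lambda^t\frac{d\tau}{\tau-w(\tau)}\Big). \tag{2.4}$$

*Proof of Proposition 1.1. Existence.* For $a\ge1$, solve (2.2) with $w(a)=a$. On the diagonal we have $w'=-2$, so $w(t)<t$ for $t>a$. The radial Cauchy stress
$$T_a=P/t^2=V_3/t^2+h'(t^2w)$$
satisfies
$$T_a'=-\frac{2(tV_1-wV_3)}{t^3(t-w)}\in[-2Ct^{p-4},0].$$
Thus $T_a$ is bounded. By (1.3), $t^2w$ stays in a compact subset of $(0,\infty)$, and the solution exists on $[a,\infty)$. The same bound shows that $T_a(\infty)$ exists and depends continuously on $a$. Moreover,
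$$T_1(\infty)\le0,\qquad T_a(\infty)\ge h'(a^3)-\frac{2C}{3-p}.$$
Hence $T_a(\infty)=0$ for some $a=\lambda_c$, and
$$w(\lambda_c)=\lambda_c,\qquad w'(\lambda_c)=-2,\qquad h'(\lambda_c^3)\le\frac{2C}{3-p}. \tag{2.5}$$

For $\lambda>\lambda_c$, define $s(t)$ by (2.4) and put $r=ts(t)$. Then $dr/ds=w$. Since $w=O(t^{-2})$, we have $r(0+)>0$. So $r$ gives a cavitating solution.

*Minimization.* For $t<\lambda_c$ put $w(t)=t$, and extend $P$ and $e$ accordingly. Then $e\in C^1(0,\infty)$ and $e'=3P$. Convexity of $W$ in its third variable gives
$$W(t,t,b)\ge e(t)+(b-t)P(t)\qquad\text{for all }t,b>0.$$
Let $u\in\mathcal R_\lambda$ have profile $r$ and finite energy. It follows that
$$\int_\epsilon^13s^2W(r/s,r/s,r')\,ds\ge e(\lambda)-\epsilon^3e(t_\epsilon),\qquad t_\epsilon=r(\epsilon)/\epsilon .$$

If $t_\epsilon\ge\lambda_c$ along a sequence $\epsilon\to0$, the last term tends to zero along it, because $e(t)=o(t^3)$ and $\epsilon t_\epsilon\le\lambda$.

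Otherwise $r(0+)=0$, and $t_\epsilon^3$ is the mean of $\det Du$ over $\epsilon\mathbb B$. For small $\epsilon$, Jensen's inequality gives
$$\epsilon^3e(t_\epsilon)\le C\epsilon^3+\frac1{|\mathbb B|}\int_{\epsilon\mathbb B}h(\det Du)\longrightarrow0.$$

In both cases $\mathbb E[u]\ge e(\lambda)$. This value is attained by $\lambda x$ when $\lambda\le\lambda_c$, and by $u_\lambda$ when $\lambda>\lambda_c$. $\square$

We shall also need another expression for $\Delta$. Fix $t$, and near $(a_1,a_3)=(t,w(t))$ write
$$W(a_1,t,a_3)=\Gamma(\xi,\eta),\qquad \xi=a_1+a_3,\quad\eta=a_1a_3 .$$
The chain rule gives $m=-\Gamma_\eta$ and
$$\begin{pmatrix}W_{11}&W_{13}+m\\W_{13}+m&W_{33}\end{pmatrix}=J^TD^2\Gamma\,J,\qquad J=\begin{pmatrix}1&1\\w&t\end{pmatrix}.$$
Therefore
$$\Delta=(t-w)^2\det D^2\Gamma. \tag{2.6}$$
Since $W_{33}>0$, the inequality $\Gamma_{\xi\xi}<0$ makes $D^2\Gamma$ indefinite, and so it implies $\Delta<0$.

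For the energies (1.4) we have $\Gamma=\Phi(\xi+t,t\eta)+c(t\xi+\eta)$, and hence
$$\Delta=t^2(t-w)^2\det D^2\Phi. \tag{2.7}$$

## 3. The Jacobian inequality

In this section we prove Theorem 1.7. We write $A:B=\operatorname{tr}A^TB$.

**Lemma 3.1.** *There is a convex, positively $1$-homogeneous function $\rho\ge0$ such that $K=\{\rho\le1\}$. If $G\in K$ and $\det G>0$, then $\|G\|_*\le3$. If $\rho(G)=1$, then the matrix $M(G)=\frac12(G+\operatorname{cof}G)$ satisfies*
$$\|M(G)\|_{\rm op}\le1,\qquad M(G):G=2+\det G. \tag{3.1}$$

*Proof.* Write $G=R_1\operatorname{diag}(g_1,g_2,g_3)R_2$ with $R_1,R_2\in SO(3)$ and real $g_i$. Put
$$S=\begin{pmatrix}0&g_3&g_2\\g_3&0&g_1\\g_2&g_1&0\end{pmatrix}.$$
Then
$$\tfrac12\det(2zI-S)=4z^3-z|G|^2-\det G .$$
The right-hand side is a homogeneous polynomial in $(z,G)$. Since $S$ is symmetric, all its roots in $z$ are real, so it is a hyperbolic polynomial. By Gårding's theorem [10], its largest root $\rho(G)$ is a convex function of $G$. It is nonnegative because the roots sum to zero.

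The condition $\rho(G)\le1$ means that $2I-S$ is positive semidefinite. Examining the principal minors, we see that this is the condition $G\in K$. Testing $2I-S$ on the vector $(1,1,1)$ gives $g_1+g_2+g_3\le3$. When $\det G>0$ we may take all $g_i>0$, so $\|G\|_*\le3$.

Now let $\rho(G)=1$, so that $|G|^2+\det G=4$. Since $\operatorname{cof}G:G=3\det G$, the second part of (3.1) follows.

Write $g_2=2\cos a$ and $g_3=2\cos b$. The number $g_1$ solves
$$x^2+g_2g_3\,x+g_2^2+g_3^2-4=0.$$
The roots of this equation are $-2\cos(a\pm b)$, and their sum is $-g_2g_3$. Hence $-g_1-g_2g_3$ is also a root, and $|g_1+g_2g_3|\le2$. The same holds after permuting the indices. The numbers $\frac12|g_i+g_jg_k|$ are the singular values of $M(G)$, which proves the first part of (3.1). $\square$

The next lemma and its proof are adapted from [1, Lemma 4] and [11, Lemma 2.2]. Integrals are taken over the unit torus.

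**Lemma 3.2.** *Let $A\in K$, let $\varphi$ be smooth and periodic, and put $F=A+D\varphi$. There is a periodic Lipschitz map $\zeta$ such that $G=A+D\zeta$ lies in $K$ almost everywhere, and*
$$G=F\ \text{ or }\ \rho(G)=1\quad\text{a.e.},\qquad\quad\int G:(F-G)\ge0 .$$

*Proof.* Let $\mathcal C$ be the set of periodic Lipschitz maps $\xi$ with $A+D\xi\in K$ a.e. It is nonempty, convex and closed in $L^2$. Let $\zeta$ be the $L^2$-projection of $\varphi$ onto $\mathcal C$, and put $\psi=\varphi-\zeta$. Then
$$\int\psi\cdot(\xi-\zeta)\le0\qquad\text{for all }\xi\in\mathcal C. \tag{3.2}$$

Put $\mu=1-\rho(G)\ge0$, and let a subscript $\epsilon$ denote the average over balls of radius $\epsilon$. Jensen's inequality gives $\rho(A+D\zeta_\epsilon)\le1-\mu_\epsilon$, so $\zeta_\epsilon\in\mathcal C$. With $\delta_y\psi=\psi(\cdot+y)-\psi$, we obtain
$$0\le I_\epsilon:=\int\psi\cdot(\zeta-\zeta_\epsilon)=\frac1{2|\epsilon\mathbb B|}\int_{\epsilon\mathbb B}\int\delta_y\psi\cdot\delta_y\zeta\,dx\,dy .$$
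As $\epsilon\to0$, the quotient $I_\epsilon/\epsilon^2$ tends to $\frac1{10}\int D\psi:D\zeta$. Since $\int A:D\psi=0$, this proves the integral inequality.

Next let $\eta=\mu\psi/|\psi|$ where $\psi\ne0$, and $\eta=0$ elsewhere. Let $\eta^\epsilon$ be its convolution with a standard mollifier supported in $\epsilon\mathbb B$. Since $|\eta|\le\mu$, we have $\rho(D\eta^\epsilon)\le C\mu_\epsilon/\epsilon$. The function $\rho$ is subadditive, so $\zeta_\epsilon+\epsilon C^{-1}\eta^\epsilon\in\mathcal C$. By (3.2),
$$\epsilon C^{-1}\int\psi\cdot\eta^\epsilon\le I_\epsilon=O(\epsilon^2).$$
Letting $\epsilon\to0$ gives $\int\mu|\psi|=0$. Thus $\psi=0$ almost everywhere on $\{\rho(G)<1\}$, and so $D\psi=0$ almost everywhere on this set. $\square$

*Proof of Theorem 1.7.* If $\rho(G)=1$, then (3.1) gives, for every matrix $F$,
$$\|F\|_*-2\ \ge\ M(G):F-2\ =\ \det G+M(G):(F-G). \tag{3.3}$$
Taking $F=G$ shows that the two formulas for $L$ agree on $\partial K$. So $L$ is continuous and has linear growth. By scaling and density, it suffices to prove that $\int L(F)\ge L(A)$ on the torus, where $F=A+D\varphi$ and $\varphi$ is smooth.

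Jensen's inequality gives $\int L(F)\ge\|A\|_*-2$. It remains to show that $\int L(F)\ge\det A$ when $A\in K$.

Take $G$ from Lemma 3.2. Then
$$L(F)\ge\det G+M(G):(F-G)\qquad\text{a.e.}$$
Indeed, where $\rho(G)=1$ this follows from (3.3), and where $F=G\in K$ it follows from the definition of $L$.

The rows of $\operatorname{cof}G$ are divergence free, so $\int\operatorname{cof}G:(F-G)=0$. Also $\int\det G=\det A$. Therefore
$$\int L(F)\ge\det A+\frac12\int G:(F-G)\ge\det A.\qquad\square$$

We now rewrite the theorem for matrices with $\det F>0$. The polynomial
$$q(t)=2t^3-i_1t^2+i_3$$
is strictly increasing for $t\ge i_1/3$. By the arithmetic-geometric mean inequality, $q(i_1/3)\le0$. Let $v(F)$ be the unique root of $q$ in $[i_1/3,\infty)$.

With $v=v(F)$ and $b=i_1-2v=i_3/v^2$, we have $0<b\le v$. The matrix
$$F^\circ=\operatorname{diag}(v,v,b)$$
has the same $i_1$ and $i_3$ as $F$. Define the positive functions
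$$L_t(F)=\begin{cases}i_3,&v(F)\le t,\\ t^2i_1-2t^3,&v(F)\ge t.\end{cases}$$

**Corollary 3.3.** *Let $u\in\lambda x+\mathscr W_0^{1,1}(\Omega,\mathbb R^3)$ have $\det Du>0$ a.e. Then*
$$\int_\Omega L_t(Du)\,dx\ge\lambda^3|\Omega|\qquad\text{for all }t\ge\lambda. \tag{3.4}$$

*Proof.* By scaling we may take $t=1$. Then $\lambda I\in K$, so $L(\lambda I)\ge\lambda^3$. It suffices to check that $L\le L_1$.

If $v(F)\le1$, then $q(1)\ge0$. This means $i_1-2\le i_3$, so $L(F)\le i_3$.

If $v(F)>1$ and $F\in K$, then $i_1/3\le1$ by Lemma 3.1. Hence $q(1)<0$, and $L(F)=i_1-2$. If $v(F)>1$ and $F\notin K$, then $L(F)=i_1-2$ by definition. $\square$

## 4. Global minimality

In this section we prove that (2) implies (3) in Theorem 1.6. By (2.7), this contains Theorem 1.2. We construct a minorant of $W$ by integrating the functions $L_t$ in $t$. The same device produces Burkholder's function from Šverák's in the plane [2].

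*Proof. The weight.* For $t\ge\lambda$, put
$$\sigma(t)=2t+w(t),\qquad d(t)=t^2w(t).$$
Let $\alpha(t)$ and $\gamma(t)$ be the values of $\Phi_\sigma$ and $\Phi_d$ at $(\sigma(t),d(t))$. Then
$$P=\alpha+2ct+t^2\gamma,\qquad m=-(c+t\gamma).$$
The equation $P'=-2m$ therefore says that $\alpha'=t^2\kappa$, where $\kappa=-\gamma'$. In other words,
$$D^2\Phi\begin{pmatrix}\sigma'\\d'\end{pmatrix}=\kappa\begin{pmatrix}t^2\\-1\end{pmatrix}.$$
Multiply by the adjugate of $D^2\Phi$ and take the scalar product with $(t^2,-1)$. We have
$$t^2\sigma'-d'=2t(t-w),\qquad W_{33}=\Phi_{\sigma\sigma}+2t^2\Phi_{\sigma d}+t^4\Phi_{dd},$$
and so
$$\kappa\,W_{33}=2t(t-w)\det D^2\Phi .$$
By (2.7) and the assumption $\Delta\ge0$, it follows that $\kappa\ge0$.

Thus $\gamma=(P'-2c)/(2t)$ has a limit in $[-\infty,\infty)$. By l'Hôpital's rule and the traction-free condition in (2.1), this limit is zero. Hence
$$\gamma(t)=\int_t^\infty\kappa(\tau)\,d\tau. \tag{4.1}$$

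*The pointwise estimate.* Define
$$N_t(F)=\Phi(\sigma(t),d(t))+\alpha(t)\big(i_1-\sigma(t)\big)+\gamma(t)\big(i_3-d(t)\big)+c\,i_2 .$$
Since $t^2\sigma-d=2t^3$, we have
$$\partial_tN_t(F)=\kappa(t)\,(t^2i_1-2t^3-i_3).$$
Consequently
$$\Psi(F):=N_\lambda(F)+\int_\lambda^\infty\kappa(t)\big(L_t(F)-i_3\big)\,dt=N_{\max\{\lambda,v(F)\}}(F).$$

We claim that $\Psi\le W$. The difference $W-\Psi$ depends only on $i_1$ and $i_3$, so we may assume that $F=F^\circ=\operatorname{diag}(v,v,b)$. If $v<\lambda$, the claim is the tangent plane assumption of Theorem 1.6. If $v\ge\lambda$, then $b\mapsto N_v(v,v,b)$ is the tangent line at $b=w(v)$ to the convex function $b\mapsto W(v,v,b)$. This proves the claim.

*Integration.* We have $N_\lambda(\lambda I)=e(\lambda)$. Using (4.1), the claim can be written as
$$W(F)\ge e(\lambda)+\alpha(\lambda)(i_1-3\lambda)+c\,(i_2-3\lambda^2)+\int_\lambda^\infty\kappa(t)\big(L_t(F)-\lambda^3\big)\,dt. \tag{4.2}$$
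Put $F=Du$ and take the mean over $\Omega$.

We have $i_1\ge\operatorname{tr}Du$, and the mean of $\operatorname{tr}Du$ is $3\lambda$. Likewise $i_2\ge\operatorname{tr}\operatorname{cof}Du$, and the mean of the latter is $3\lambda^2$. This is the only place where $u\in\mathscr W^{1,2}$ is used, and it is not needed when $c=0$. The coefficients $\alpha(\lambda)$ and $c$ are nonnegative.

The last term in (4.2) has nonnegative mean, by Tonelli's theorem and (3.4). Hence $\mathbb E[u]\ge e(\lambda)$, which is (1.5) in view of (2.3). $\square$

*Proof of Corollary 1.3.* For $\lambda>\lambda_c$, apply Theorem 1.2. Let $\lambda\le\lambda_c$. We show that $\mathbb E[u]\ge W(\lambda I)$.

If $h'(\lambda^3)\le0$, bound $f$ and $h$ below by their tangent lines at $3\lambda$ and $\lambda^3$. The claim then follows from the above bounds for the means of $i_1$ and $i_2$, together with the volume condition in $\mathcal A_\lambda$.

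Suppose that $h'(\lambda^3)>0$. The functions $\alpha=f'(\sigma)$, $\gamma=h'(d)$ and $\kappa\ge0$ are defined on $[\lambda_c,\infty)$. Since $\gamma$ decreases from $h'(\lambda_c^3)$ to $0$, there is $t_1\ge\lambda_c$ with $d(t_1)=\lambda^3$. Also $\sigma(\lambda_c)=3\lambda_c\ge3\lambda$.

Taylor's formula and the substitutions $x=\sigma(t)$ and $x=d(t)$ give
$$f(i_1)-f(3\lambda)-f'(3\lambda)(i_1-3\lambda)\ge\int_{3\lambda_c}^\infty(i_1-x)_+f''(x)\,dx\ge\int_{t_1}^\infty t^2(i_1-\sigma(t))_+\,\kappa\,dt,$$
$$h(i_3)-h(\lambda^3)-h'(\lambda^3)(i_3-\lambda^3)\ge\int_0^{\lambda^3}(x-i_3)_+h''(x)\,dx\ge\int_{t_1}^\infty(d(t)-i_3)_+\,\kappa\,dt.$$
Moreover,
$$t^2(i_1-\sigma)_++(d-i_3)_+\ge(t^2i_1-2t^3-i_3)_+\ge L_t(F)-i_3.$$
Adding, and using $h'(\lambda^3)=\int_{t_1}^\infty\kappa$, we find
$$W(F)\ge W(\lambda I)+f'(3\lambda)(i_1-3\lambda)+c\,(i_2-3\lambda^2)+\int_{t_1}^\infty\kappa\,\big(L_t(F)-\lambda^3\big)\,dt .$$
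We integrate this in the same way as (4.2). $\square$

**Remark 4.1.** For incompressible materials the argument is shorter. If $\det Du=1$ and $\lambda>1$, then (3.4) gives
$$\frac1{|\Omega|}\int_\Omega\big(i_1-2t-t^{-2}\big)_+\,dx\ge\frac{\lambda^3-1}{t^2},\qquad t\ge\lambda .$$
Equality holds for the radial map with $r^3=s^3+\lambda^3-1$. For $a\le2\lambda+\lambda^{-2}$, the mean of $(i_1-a)_+$ is at least $3\lambda-a$, with equality for the same map. Hence this one map minimizes the mean of $f(i_1)$ for all convex nondecreasing $f$ simultaneously.

## 5. Loss of symmetry

In this section we prove Theorem 1.4 and Corollary 1.5. Theorem 1.4 also completes the proof of Theorem 1.6, since the implication from (3) to (1) is trivial.

*Proof of Theorem 1.4. The competitors.* Define $\widetilde W$ on $(0,\infty)^3$ by $\widetilde W(\tau,\tau,\tau)=e(\tau)$ for $\tau\ge\lambda$, and by $\widetilde W=W$ elsewhere. Then $\inf W\le\widetilde W\le W$.

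A *splitting* replaces a point by a convex combination of two points which differ from it in one and the same coordinate. Let $Q(a)$ be the infimum of the averages of $\widetilde W$ obtained from $a$ by finitely many splittings. Then $Q\le\widetilde W$, and $Q$ is finite, symmetric and convex in each variable separately.

Every such average is approached by the energies of elementary deformations of $\mathbb B$ with boundary values $\operatorname{diag}(a)x$. To see this, we use the lamination lemma [9, Lemma 3.11]. Suppose that $A-B$ has rank one and $C=\theta A+(1-\theta)B$ with $0<\theta<1$. Then there are piecewise affine maps with boundary values $Cx$ whose gradients are arbitrarily close to the segment $[A,B]$. These gradients equal $A$ and $B$ on open sets whose relative measures are arbitrarily close to $\theta$ and $1-\theta$.

Apply the lemma once for each splitting. The result is a Lipschitz map with affine boundary values and with Jacobian bounded below by a positive constant. It is therefore a bi-Lipschitz homeomorphism [3]. Wherever its gradient is a terminal matrix $\tau I$ with $\tau\ge\lambda$, cover all but a small part of the set by finitely many disjoint balls. In each ball insert a rescaled cavitating solution with stretch $\tau$. This gives the required deformation.

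By continuity we may assume that $\Delta(t)<0$ with $t>\lambda$. We shall prove that
$$Q(t,t,t)<e(t). \tag{5.1}$$
The first assertion of the theorem then follows by replacing $u_\lambda$ inside the ball of radius $s(t)$.

*A multiaffine comparison.* Suppose instead that $Q(t,t,t)=e(t)$. Write $w=w(t)$ and $z=(t,t,w)$, and put
$$B(a)=e(t)+P(t)\sum_i(a_i-t)+\frac{P'(t)}2\sum_{i<j}(a_i-t)(a_j-t).$$
This function is symmetric and affine in each variable. Since $e'=3P$,
$$B(\tau,\tau,\tau)=e(\tau)+O(|\tau-t|^3).$$
At $z$ we have $B=W$ and $B_3=W_3$. By (2.1), we also have
$$B_1=B_2=P+\tfrac12P'(w-t)=W_1\qquad\text{at }z.$$

Hence $g=Q-B$ is symmetric and separately convex, and
$$g(t,t,t)=0,\qquad g(\tau,\tau,\tau)\le C|\tau-t|^3,\qquad g(a)\le(W-B)(a)\le C|a-z|^2 \tag{5.2}$$
for $\tau$ near $t$ and $a$ near $z$.

*A cubic bound.* Let $\delta=\max_i|a_i-t|$ be small. We claim that
$$g(a)\le C\delta^3. \tag{5.3}$$
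Split $a_1$ into $w$ and $t+\delta$. In the second of the resulting points, split $a_2$ in the same way, and then $a_3$.

Each point with a coordinate equal to $w$ has weight $O(\delta)$. It lies within $O(\delta)$ of a permutation of $z$, so $g\le C\delta^2$ there. The remaining point is $(t+\delta,t+\delta,t+\delta)$, where $g\le C\delta^3$. This proves (5.3).

*The second-order condition.* We use an elementary fact twice: a convex function of one variable which vanishes at $x_0$, and is at most $C|x-x_0|^2$ nearby, is nonnegative.

By (5.3), this applies to $g(t,t,\cdot)$ at $t$. Since also $g(z)\le0$, the function $g(t,t,\cdot)$ vanishes on $[w,t]$.

Let $b=(t+w)/2$ and fix $(y_1,y_3)\in\mathbb R^2$. Convexity in the third variable, together with (5.2) and (5.3), gives
$$\begin{aligned}g(t+\delta y_1,t,b)&\le\tfrac12g(t+\delta y_1,t,w+\delta y_3)+\tfrac12g(t+\delta y_1,t,t-\delta y_3)\\&\le\tfrac12(W-B)(t+\delta y_1,t,w+\delta y_3)+O(|\delta|^3).\end{aligned}$$
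The right-hand side is $O(\delta^2)$, and $g(t,t,b)=0$. By the same fact, $g(\cdot,t,b)\ge0$. So the left-hand side is nonnegative.

Divide by $\delta^2$ and let $\delta\to0$. Since $B_{13}=P'/2=-m$, we obtain
$$W_{11}y_1^2+2(W_{13}+m)y_1y_3+W_{33}y_3^2\ge0 .$$
This holds for all $(y_1,y_3)$, which contradicts $\Delta(t)<0$. Thus (5.1) is proved.

*Below the critical stretch.* Let $W$ be a model energy and let $\Delta(t)<0$. By the first assertion and Proposition 1.1, the equality (1.1) fails for $\lambda\in(\lambda_c,t]$.

By (2.5),
$$\tau-w(\tau)=3(\tau-\lambda_c)+O\big((\tau-\lambda_c)^2\big).$$
For the solution with stretch $\lambda_c+\epsilon$, formula (2.4) therefore bounds $s(t)^3$ below by a positive multiple of $\epsilon$. Inside the ball of radius $s(t)$ we can lower the mean energy by a fixed amount. So there is $k>0$ such that, for all small $\epsilon>0$, some elementary deformation with boundary values $(\lambda_c+\epsilon)x$ has energy at most
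$$e(\lambda_c+\epsilon)-k\epsilon\le W\big((\lambda_c+\epsilon)I\big)-k\epsilon.$$

Now split $(\lambda_c,\lambda_c,\lambda_c)$ into the eight points $(\lambda_c\pm\epsilon,\lambda_c\pm\epsilon,\lambda_c\pm\epsilon)$, with equal weights. The average of $W$ over them is $W(\lambda_cI)+O(\epsilon^2)$. Where the gradient is $(\lambda_c+\epsilon)I$, insert copies of the deformation just found. The resulting energies approach a number which is at most
$$W(\lambda_cI)+O(\epsilon^2)-k\epsilon/8 .$$
Fix $\epsilon$ so small that this is less than $W(\lambda_cI)$.

For $\lambda$ near $\lambda_c$, the point $(\lambda,\lambda,\lambda)$ splits into the same eight points, with weights depending continuously on $\lambda$. Hence $\inf_{\mathcal A_\lambda(\mathbb B)}\mathbb E<W(\lambda I)$ for these $\lambda$. By Proposition 1.1, the equality (1.1) also fails on an interval $(\lambda_c-\delta,\lambda_c]$. $\square$

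*Proof of Corollary 1.5.* By Theorem 1.4 and the observation after (2.6), it suffices to find $t>\lambda_c$ at which $\Gamma_{\xi\xi}<0$. The term $h(\det F)=h(t\eta)$ does not contribute to $\Gamma_{\xi\xi}$. We have
$$|F|^2=\xi^2-2\eta+t^2,\qquad|\operatorname{cof}F|^2=\eta^2+t^2(\xi^2-2\eta).$$
Along the solution $\xi=t+w$ and $\eta=tw\le t^2$. Therefore
$$\partial_\xi^2|F|^p=p|F|^{p-4}\big(|F|^2+(p-2)\xi^2\big),\qquad \partial_\xi^2|\operatorname{cof}F|=\frac{t^2\eta(\eta-2t^2)}{|\operatorname{cof}F|^3}<0 .$$

(1) As $t\to\lambda_c$ we have $w\to\lambda_c$. Hence $|F|^2+(p-2)\xi^2$ tends to $(4p-5)\lambda_c^2$, which is negative.

(2) As $t\to\lambda_c$,
$$\Gamma_{\xi\xi}\longrightarrow\varepsilon\,q(4q-5)\,3^{q/2-2}\lambda_c^{q-2}-3^{-3/2}.$$
By (2.5), $\lambda_c$ is bounded uniformly for $\varepsilon\le1$. So the limit is negative when $\varepsilon$ is small.

(3) The function $2t+w(t)$ is continuous and tends to infinity. Hence $f''(2t+w(t))=0$ for arbitrarily large $t$. At these points $\Gamma_{\xi\xi}=\varepsilon\,\partial_\xi^2|\operatorname{cof}F|<0$. Theorem 1.4 then shows that (1.1) fails for all $\lambda>\lambda_c-\delta$. $\square$
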